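\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\BiLip}{\operatorname{BiLip}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\W}{\mathcal W}

\begin{document}

\title{A short proof of the stability of negative-regularity mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti, Cooperman and Flynn recently showed that if random diffeomorphisms contract a negative Sobolev norm in expectation, then the contraction survives small perturbations and iterates to exponential mixing. We give a simpler proof of both of their abstract theorems, under the same hypotheses. Stability is reduced to one application of Bernoulli's inequality, with an explicit constant. The almost sure estimate that is uniform in the initial datum is obtained by transporting a single Gaussian field, with no use of eigenfunctions or Weyl's law.
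\end{abstract}

\maketitle

\section{Introduction}

Let a random divergence-free vector field $u_t$ on a closed manifold $M$ carry a mean-zero scalar $\theta_t$, so that
\begin{equation}\label{eq:transport}
  \partial_t\theta_t+u_t\cdot\nabla\theta_t=0 .
\end{equation}
Since the $L^2$ norm is conserved, mixing has to be measured in a weaker norm. A \emph{quenched}, or almost sure, estimate has the form
\begin{equation}\label{eq:quenched}
  \|\theta_t\|_{H^{-1}}\le Ce^{-\gamma t}\|\theta_0\|_{H^1}
\end{equation}
with a random constant $C$, and pays for decay with derivatives. Bedrossian, Flynn and Punshon-Smith \cite{BFPS24} found that for many random flows no derivatives are lost after averaging: for some small $\delta>0$,
\begin{equation}\label{eq:annealed}
  \E\|\theta_t\|_{H^{-\delta}}\le Ce^{-\gamma t}\|\theta_0\|_{H^{-\delta}} .
\end{equation}
This property is called \emph{negative-regularity mixing}. Agresti, Cooperman and Flynn \cite{ACF26} proved that it persists when the random flow is perturbed. Our purpose is to give a simpler proof of their result.

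\subsection{Illustration of the main results}
The result consists of two statements about diffeomorphisms driven by a Markov chain.
\begin{itemize}
  \item Theorem~\ref{thm:stability} (\cite[Theorem~3.4]{ACF26}) says that contraction over one time step changes little when the law of the diffeomorphism moves a little in a weighted Wasserstein sense.
  \item Theorem~\ref{thm:longtime} (\cite[Theorem~3.6]{ACF26}) turns contraction over one step into exponential decay, both in expectation and almost surely.
\end{itemize}
Both are proved in full in Section~\ref{sec:proofs}. The simplification comes from two observations.

\subsubsection{A one-sided comparison}
Write $\|\cdot\|$ for the $H^{-\delta}$ norm and let $a=p(\frac d2+\delta)$, where $d=\dim M$. If $\psi\circ\varphi^{-1}$ distorts lengths by a factor of at most $1+x$, then
\[
  \|\varphi_*\theta\|^p\ge(1+x)^{-a}\|\psi_*\theta\|^p .
\]
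The point is to keep the factor on this side. Unlike $(1+x)^a$, it can be linearized for \emph{all} $x\ge0$, by Bernoulli's inequality $(1+x)^{-a}\ge1-ax$. Its positivity supplies the truncation in the Wasserstein cost. Integrating against a coupling then proves Theorem~\ref{thm:stability}.

The argument in \cite{ACF26} instead bounds $\big|\|\varphi_*\theta\|^p-\|\psi_*\theta\|^p\big|$. It treats nearby and distant pairs separately, and for nearby pairs it compares the two norms in both directions before passing from norms to $p$-th powers. None of these steps is needed here.

\subsubsection{One Gaussian datum in place of a basis}
An estimate in expectation gives an almost sure estimate whose random constant depends on the datum. To remove this dependence, \cite{ACF26} applies the estimate to every eigenfunction of the Laplacian and sums the constants using Weyl's law. We apply it once, to a Gaussian datum $G$ independent of the flow. Averaging over $G$ controls all data in $H^k$ simultaneously, as soon as $k>d/2$. The eigenfunction argument of \cite{ACF26} takes $k>d/\min\{1,q\}$, where $q$ is the order of the moment.

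\subsection{Background}

\subsubsection{Dynamical systems}
The classical tool for the stability of mixing is the spectral perturbation theorem of Keller and Liverani \cite{KL99}. DeWitt and Dolgopyat \cite{DD25a} combine it with an essential spectral gap on Sobolev spaces of small index, and deduce that exponential mixing is an open property among iid conservative systems that are coexpanding on average. The theorems below concern moments of a norm rather than the spectrum of an averaged operator. They allow Markovian dependence and maps that are only $C^1$.

\subsubsection{Stochastic fluids}
Quenched mixing is known for nondegenerate stochastic flows \cite{DKK04}, for the stochastic Navier--Stokes equations \cite{BBPS22,CR24}, and for Pierrehumbert's alternating shears \cite{BCZG23}. The usual way to make the random constant independent of the datum is to expand in Fourier modes or eigenfunctions; see for instance \cite[Proposition~2.12]{CR24} and \cite{DD25b}. In \cite{ACF26} the two abstract theorems are applied to enhanced dissipation, to weakly active scalars, and to Navier--Stokes with forcing that is smooth in time. We do not revisit the PDE estimates behind those applications.

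\subsubsection{Relationship with other works}
To our knowledge, \cite{ACF26} contains the only earlier proof of the two theorems, and we keep several of its ideas. These are the factorization $\psi_*=(\psi\circ\varphi^{-1})_*\varphi_*$, the interpolation bound with constant one (Lemma~\ref{lem:push}), and the H\"older estimate with weight $e^{\alpha V/(\alpha-1)}$. We arrange the last of these as a drift inequality in the sense of \cite{MT09}. Summing moments over time to obtain an almost sure bound is standard, and appears in \cite{BFPS24,ACF26}. Lemma~\ref{lem:gauss} is a form of the well-known fact that the $\gamma$-radonifying norm dominates the operator norm; see \cite[Section~3]{vN09}. What we add is the one-sided comparison and the use of that fact in place of an eigenfunction expansion.

\medskip
\noindent\textbf{Notation.} We write $x\wedge y=\min\{x,y\}$. A norm $\|\cdot\|$ without a subscript is always that of $H^{-\delta}(M)$. Single bars denote lengths of vectors and operator norms of differentials.

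\section{Preliminaries}

\subsection{Calculus on manifolds}
Let $M$ be a closed Riemannian manifold of dimension $d\ge2$, with a smooth isometric embedding $\iota\colon M\to\R^N$. The group $\Diff^1(M)$ of $C^1$ diffeomorphisms carries the metric
\[
  d^1(\varphi,\psi)=\|\iota\circ\varphi-\iota\circ\psi\|_{C^1}
  +\|\iota\circ\varphi^{-1}-\iota\circ\psi^{-1}\|_{C^1},
\]
where $\|f\|_{C^1}=\sup|f|+\sup|Df|$. It is separable, and composition is continuous. Another convention for the $C^1$ norm would only multiply the coefficient of $\varepsilon^p$ in Theorem~\ref{thm:stability} by a constant depending on $M$.

For $h\in\Diff^1(M)$ put $\Lip(h)=\sup_x|Dh_x|$ and
\[
  \BiLip(h)=\Lip(h)+\Lip(h^{-1}),\qquad L(h)=\max\{\Lip(h),\Lip(h^{-1})\}.
\]
Thus $1\le L(h)\le\BiLip(h)$, and $L(h)$ is the least $L$ such that $L^{-1}|v|\le|Dh\,v|\le L|v|$ for all tangent vectors $v$.

\subsection{Sobolev spaces on manifolds}
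We use the norms of \cite{ACF26}. For an integer $k\ge1$ and for $\delta\in(0,1)$, these are given by
\[
  \|f\|_{H^k}=\|f\|_{L^2}+\|\nabla^kf\|_{L^2},\qquad
  H^{-1}=(H^1)^*,\qquad H^{-\delta}=[L^2,H^{-1}]_\delta ,
\]
where the brackets denote complex interpolation. Scalars are real, with the norms inherited from the complex spaces. A subscript $0$ indicates the subspace on which $\langle\theta,1\rangle=0$. The pushforward is defined by
\[
  \langle h_*\theta,f\rangle=\langle\theta,f\circ h\rangle,\qquad f\in H^1.
\]
It preserves the mean and satisfies $(g\circ h)_*=g_*h_*$.

We need two textbook facts about these spaces.
\begin{enumerate}
  \item[(I)] \emph{Interpolation} \cite[Theorem~4.1.2]{BL76}. A linear operator with norm at most $A_0$ on $L^2$ and at most $A_1$ on $H^{-1}$ has norm at most $A_0^{1-\delta}A_1^{\delta}$ on $H^{-\delta}$.
  \item[(S)] \emph{Sobolev embedding} \cite[Chapter~4, Section~3]{Tay11}. If $k>d/2$, then $H^k$ embeds continuously in $C(M)$.
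\end{enumerate}

\section{Setup and abstract results}

\subsection{Random diffeomorphisms driven by Markov chains}
A \emph{system} on a measurable space $Z$ is a pair $(P_1,\varphi)$, where $P_1$ is a Markov kernel on $Z$ and $z\mapsto\varphi_z\in\Diff^1(M)$ is a measurable map. We write $\E_{z_0}$ for expectation over the chain $(z_n)_{n\ge0}$ with kernel $P_1$ started at $z_0$. The scalar is evolved by
\[
  T_0=\mathrm{Id},\qquad T_n=(\varphi_{z_n})_*\cdots(\varphi_{z_1})_* .
\]
The following hypotheses are Assumptions~3.1 and~3.2 of \cite{ACF26}.

\begin{assumption}[Contraction in one step]\label{ass:contraction}
There are $\delta,\beta\in(0,1)$, $p\in(0,\infty)$ and a measurable $V\colon Z\to[0,\infty)$ such that
\[
  \Big(\int_Z\|(\varphi_w)_*\theta\|^p\dif P_1(z)(w)\Big)^{1/p}\le\beta e^{V(z)}\|\theta\|
  \qquad(z\in Z,\ \theta\in H_0^{-\delta}).
\]
\end{assumption}

\begin{assumption}[Super-Lyapunov bound]\label{ass:lyapunov}
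With $\beta$ and $V$ as above, there are $K,\alpha>1$ such that $\beta K^{1/(\alpha-1)}<1$ and
\begin{equation}\label{eq:lyapunov}
  \int_Ze^{\alpha V(w)}\dif P_1(z)(w)\le Ke^{V(z)}\qquad(z\in Z).
\end{equation}
\end{assumption}

\subsection{Statement of the abstract results}
For probability measures $\mu,\nu$ on $\Diff^1(M)$ and $m\ge0$, the size of a perturbation is measured by
\[
  \W_m[\mu,\nu]=\inf_\pi\int\big(1+\BiLip(\varphi)+\BiLip(\psi)\big)^m
  \big(d^1(\varphi,\psi)\wedge1\big)\dif\pi(\varphi,\psi),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$.

\begin{theorem}[Stability of one-step contraction]\label{thm:stability}
Let $(P_1,\varphi)$ satisfy Assumption~\ref{ass:contraction} with $p\ge1$, and set $a=p(\frac d2+\delta)$ and $m=a+1$. Let $(Q_1,\psi)$ be any other system on $Z$. Denote by $\mu_z$ the law of $\varphi_w$ under $P_1(z)$, and by $\nu_z$ the law of $\psi_w$ under $Q_1(z)$. Suppose that, for some $\varepsilon>0$,
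\begin{equation}\label{eq:small}
  \W_m[\mu_z,\nu_z]\le\varepsilon^pe^{pV(z)}\qquad(z\in Z).
\end{equation}
Then
\begin{equation}\label{eq:stability}
  \Big(\int_Z\|(\psi_w)_*\theta\|^p\dif Q_1(z)(w)\Big)^{1/p}\le\beta'e^{V(z)}\|\theta\|
  \qquad(z\in Z,\ \theta\in H_0^{-\delta}),
\end{equation}
where $\beta'=(\beta^p+a\varepsilon^p)^{1/p}\le\beta+a^{1/p}\varepsilon$.
\end{theorem}

The second theorem passes from one step to all times.

\begin{theorem}[Long-time decay]\label{thm:longtime}
Let $(P_1,\varphi)$ satisfy Assumptions~\ref{ass:contraction} and~\ref{ass:lyapunov}, and let
\begin{equation}\label{eq:q}
  0<q\le\frac{p(\alpha-1)}{p+\alpha-1},\qquad
  \chi=\frac{\alpha}{\alpha-1},\qquad
  \lambda=\beta K^{1/(\alpha-1)} .
\end{equation}
Fix $\gamma>0$ with $\lambda<e^{-\gamma}$, and an integer $k>d/2$. There is a constant $C$, depending only on $M,\delta,k,q,\lambda$ and $\gamma$, such that the following hold for every $z_0\in Z$.
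\begin{enumerate}
  \item[(i)] For all $\theta\in H_0^{-\delta}$ and $n\ge0$,
  \[
    \big(\E_{z_0}\|T_n\theta\|^q\big)^{1/q}\le\lambda^ne^{\chi V(z_0)}\|\theta\| .
  \]
  \item[(ii)] For each $\theta\in H_0^{-\delta}$ there is a random variable $D>0$ with $\E_{z_0}D^q\le C$ and
  \[
    \|T_n\theta\|\le De^{-\gamma n}e^{\chi V(z_0)}\|\theta\|\qquad(n\ge0).
  \]
  \item[(iii)] There is a random variable $\tilde D>0$, not depending on $\theta$, with $\E_{z_0}\tilde D^q\le C$ and
  \[
    \|T_n\theta\|\le\tilde De^{-\gamma n}e^{\chi V(z_0)}\|\theta\|_{H^k}
    \qquad(n\ge0,\ \theta\in H_0^k).
  \]
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of Theorem~\ref{thm:stability}, suppose that $Q_1$ satisfies \eqref{eq:lyapunov} and that $\beta K^{1/(\alpha-1)}<1$. For small $\varepsilon$ we also have $\beta'K^{1/(\alpha-1)}<1$, so Theorem~\ref{thm:longtime} applies to $(Q_1,\psi)$. This is the sense in which \eqref{eq:annealed} is stable.
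\end{remark}

\section{Proof of Theorems~\ref{thm:stability} and~\ref{thm:longtime}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:stability}}
We use one property of the $H^{-\delta}$ norm.

\begin{lemma}\label{lem:push}
For $h\in\Diff^1(M)$ and $\theta\in H^{-\delta}$ we have $\|h_*\theta\|\le L(h)^{d/2+\delta}\|\theta\|$.
\end{lemma}

\begin{proof}
Let $L=L(h)$. The Jacobian of $h^{-1}$ is at most $L^d$, and $|\nabla(f\circ h)|\le L\,|\nabla f|\circ h$. By a change of variables, $f\mapsto f\circ h$ has norm at most $L^{d/2}$ on $L^2$ and at most $L^{d/2+1}$ on $H^1$. Its adjoint $h_*$ obeys the same bounds on $L^2$ and $H^{-1}$, and (I) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take any $\varphi,\psi\in\Diff^1(M)$, and put $B=\max\{L(\varphi),L(\psi)\}$ and $\rho=d^1(\varphi,\psi)$. Because $\iota$ is isometric, every tangent vector $v$ satisfies
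\[
  \big||D\varphi\,v|-|D\psi\,v|\big|
  \le|D(\iota\circ\varphi-\iota\circ\psi)\,v|
  \le\rho|v|
  \le B\rho\,\big(|D\varphi\,v|\wedge|D\psi\,v|\big).
\]
Hence $L(\psi\circ\varphi^{-1})\le1+B\rho$. Applying Lemma~\ref{lem:push} to $\psi_*\theta=(\psi\circ\varphi^{-1})_*\varphi_*\theta$ gives
\[
  \|\varphi_*\theta\|^p\ge(1+B\rho)^{-a}\|\psi_*\theta\|^p
  \ge\big(1-aB(\rho\wedge1)\big)\|\psi_*\theta\|^p .
\]
The last step is Bernoulli's inequality. Replacing $\rho$ by $\rho\wedge1$ is harmless, since $aB\ge1$ makes the right side nonpositive when $\rho\ge1$. Lemma~\ref{lem:push} also gives $\|\psi_*\theta\|^p\le B^a\|\theta\|^p$, and therefore
\begin{equation}\label{eq:key}
  \|\psi_*\theta\|^p\le\|\varphi_*\theta\|^p+aB^{m}(\rho\wedge1)\|\theta\|^p .
\end{equation}
Now $B\le1+\BiLip(\varphi)+\BiLip(\psi)$. Integrate \eqref{eq:key} against a coupling of $\mu_z$ and $\nu_z$, and take the infimum over couplings. For $\theta\in H_0^{-\delta}$, Assumption~\ref{ass:contraction} and \eqref{eq:small} yield
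\[
  \int\|\psi_*\theta\|^p\dif\nu_z(\psi)
  \le\int\|\varphi_*\theta\|^p\dif\mu_z(\varphi)+a\,\W_m[\mu_z,\nu_z]\,\|\theta\|^p
  \le(\beta^p+a\varepsilon^p)\,e^{pV(z)}\|\theta\|^p .
\]
This is \eqref{eq:stability}.
\end{proof}

\begin{remark}
The pointwise bound \eqref{eq:key} holds for every $p>0$ if its coefficient $a$ is replaced by $\max\{a,1\}$. So \eqref{eq:stability} extends to $p<1$, with $\beta'=(\beta^p+\max\{a,1\}\varepsilon^p)^{1/p}$. Together with Lemma~\ref{lem:push}, the bound also shows that $(\varphi,\theta)\mapsto\|\varphi_*\theta\|$ is continuous. This gives the measurability of the integrands in this section.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:longtime}}
We first construct the Gaussian datum. It lives on an auxiliary probability space $\Omega'$, with expectation $\E'$.

\begin{lemma}\label{lem:gauss}
Let $q>0$ and let $k>d/2$ be an integer. There is a random element $G$ of $L^2_0$ with $\E'\|G\|^q<\infty$ such that, for every bounded linear operator $T$ on $H^{-\delta}$ and every $\theta\in H^k_0$,
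\[
  \|T\theta\|^q\le\|\theta\|_{H^k}^q\,\E'\|TG\|^q .
\]
\end{lemma}

\begin{proof}
Let $(f_j)$ be an orthonormal basis of $H^k_0$ for the equivalent norm $(\|f\|_{L^2}^2+\|\nabla^kf\|_{L^2}^2)^{1/2}$, which is at most $\|f\|_{H^k}$. Point evaluations are uniformly bounded on $H^k_0$ by (S), so Bessel's inequality gives $\sup_x\sum_jf_j(x)^2<\infty$. Let $g_j$ be iid centered Gaussians, scaled so that $\E'|g_j|^q=1$, and set
\[
  G=\sum_jg_jf_j .
\]
For real coefficients $b_j$ and $r>0$ we have $\E'|\sum_jb_jg_j|^r=\E'|g_1|^r\,(\sum_jb_j^2)^{r/2}$. Taking $b_j=f_j(x)$, dominated convergence shows that the series for $G$ converges in $L^r(\Omega'\times M)$ for every $r\in[2,\infty)$. In particular $G\in L^2_0$ almost surely, and $\E'\|G\|^q<\infty$.

Given $T$ and $\theta$, choose a functional $\ell$ of norm one on $H^{-\delta}$ with $\ell(T\theta)=\|T\theta\|$, and now take $b_j=\ell(Tf_j)$. Then $\ell(TG)=\sum_jb_jg_j$. Expanding $\theta$ in the basis and using Cauchy--Schwarz,
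\[
  \|T\theta\|^q\le\|\theta\|_{H^k}^q\Big(\sum_jb_j^2\Big)^{q/2}
  =\|\theta\|_{H^k}^q\,\E'|\ell(TG)|^q
  \le\|\theta\|_{H^k}^q\,\E'\|TG\|^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:longtime}]
Let $F(z,\theta)=e^{\chi V(z)}\|\theta\|$. By \eqref{eq:q} we have $\frac1q\ge\frac1{\alpha-1}+\frac1p$ and $\chi(\alpha-1)=\alpha$. H\"older's inequality and the two assumptions therefore give, for $\theta\in H_0^{-\delta}$,
\[
  \Big(\int_ZF\big(w,(\varphi_w)_*\theta\big)^q\dif P_1(z)(w)\Big)^{1/q}
  \le\big(Ke^{V(z)}\big)^{\frac1{\alpha-1}}\,\beta e^{V(z)}\|\theta\|
  =\lambda F(z,\theta).
\]
Each $T_n\theta$ has mean zero, so the Markov property gives $\E_{z_0}F(z_n,T_n\theta)^q\le\lambda^{qn}F(z_0,\theta)^q$. Since $V\ge0$, this proves (i).

Both almost sure bounds come from the sum
\[
  S(\theta)=e^{-q\chi V(z_0)}\sum_{n\ge0}e^{q\gamma n}\|T_n\theta\|^q .
\]
By (i), $\E_{z_0}S(\theta)\le A\|\theta\|^q$ with $A=(1-\lambda^qe^{q\gamma})^{-1}$. With $G$ from Lemma~\ref{lem:gauss}, define
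\[
  D^q=\frac{S(\theta)}{\|\theta\|^q},\qquad \tilde D^q=\E'S(G),
\]
where $D=1$ if $\theta=0$. Both are positive because of the term $n=0$. Bounding the $n$-th term of $S(\theta)$ by the whole sum gives the inequality in (ii). Lemma~\ref{lem:gauss} with $T=T_n$, followed by the same bound for $S(G)$, gives the inequality in (iii). Finally $\E_{z_0}D^q\le A$, and Tonelli's theorem gives $\E_{z_0}\tilde D^q\le A\,\E'\|G\|^q<\infty$.
\end{proof}

\end{document}
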